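\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LOGCFL}{\mathbf{LOGCFL}}
\newcommand{\Explore}{\textsc{Explore}}

\title{Parallel prediction of avalanches on planar sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Parallel prediction of avalanches on planar sandpiles}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Sandpiles can be predicted quickly in parallel in dimension one, and their prediction is $\PP$-complete in dimension three. Since the work of Moore and Nilsson it has been asked which of the two holds on the square lattice, even when each cell topples at most once. We settle that case. The two-dimensional avalanche problem and the recognition of recurrent configurations are in $\LOGCFL\subseteq\NC^2$, and the prediction of freezing sandpiles is in $\NC$. We also prove two results with no restriction on the number of topplings. In the self-organized critical state of the $n\times n$ grid, the whole avalanche caused by a grain added at any cell is computed exactly in expected parallel time $\O(\log^2 n)$. For every configuration, a proposed fixed point can be verified in parallel time $\O(\log^2 n)$. These statements follow from a general theorem: the final state of an irreversible threshold dynamics on any planar graph is computable in $\NC$. The proof describes the region that the avalanche misses as a forest of horizontal segments, which a machine with a stack can explore. We do not decide whether worst-case prediction with arbitrarily many topplings is in $\NC$.
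\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:introduction}

A discrete dynamical system given by a local rule can always be run step by step. One measure of how well it is understood is whether its outcome can be obtained much faster. Complexity theory makes this precise. Prediction is in $\NC$ when polynomially many processors carry it out in polylogarithmic time. If it is $\PP$-complete, there is no such shortcut unless $\PP=\NC$.

For the sandpile of Bak, Tang and Wiesenfeld \cite{btw}, the answer depends on the dimension. Moore and Nilsson \cite{mn} found a shortcut on the line and proved $\PP$-completeness from dimension three on. They left open the square lattice, which is the original setting of the model. In this paper we show that an avalanche in the plane, however long and winding, can be computed in logarithmic parallel time per toppling of its source.

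\subsection{Sandpiles and threshold networks}\label{ss:definition}

Let $Q=\{1,\dots,n\}^2$ with $n\ge2$. Two cells of $\Z^2$ are \emph{neighbors}, written $v\sim w$, when they are at distance one. For $x=(i,j)\in Q$ let $d(x)=\min\{i,j,n+1-i,n+1-j\}$. The cells with $d(x)=1$ form the \emph{border}. Functions on $Q$ are extended by zero to $\Z^2$, the indicator function of a cell or set $X$ is $\one_X$, and
$$(Lf)(v)=4f(v)-\sum_{w\sim v}f(w)\qquad(v\in Q).$$

\begin{definition}
A \emph{configuration} is a map $c:Q\to\N$. A cell $v$ with $c(v)\ge4$ may \emph{topple}, which replaces $c$ by $c-L\one_v$. A configuration is \emph{stable} when $c\le3$.
\end{definition}

Thus a toppling sends one grain to each neighbor, and grains leaving $Q$ are lost. All maximal sequences of topplings from $c$ end at the same stable configuration $\pi(c)$, the \emph{fixed point} of $c$, and topple each cell $v$ the same number $u_c(v)$ of times \cite{dhar}. The function $u_c$ is the \emph{shot vector}, and $\pi(c)=c-Lu_c$. In all inputs, heights are bounded by a fixed polynomial in $n$.

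A stable configuration is \emph{recurrent} if it can be reached from every configuration by adding grains and toppling. A nonempty set $F\subseteq Q$ is \emph{forbidden} for $c$ if $c(v)<\deg_F(v)$ for all $v\in F$, where $\deg_F(v)$ is the number of neighbors of $v$ in $F$. We use three classical facts.
\begin{enumerate}[(S1)]
\item If $f:Q\to\N$ satisfies $c-Lf\le3$, then $u_c\le f$ (least action principle \cite{flp}).
\item A stable configuration is recurrent if and only if it has no forbidden set \cite{dhar,md}.
\item For each $x\in Q$, the map $c\mapsto\pi(c+\one_x)$ permutes the recurrent configurations \cite{dhar}.
\end{enumerate}
The uniform law on recurrent configurations is the stationary law of the pile under random additions of grains. It is called the \emph{critical state}.

Three problems on this model involve at most one toppling per cell.
\begin{itemize}
\item The \emph{avalanche problem} \cite{survey}: given a stable $c$, a border cell $x$ and a cell $t$, does $t$ topple from $c+\one_x$?
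\item The \emph{recurrence problem} \cite{montoya}: is a given stable configuration recurrent?
\item The \emph{freezing prediction problem} \cite{gmp}: given any $c$ and a cell $t$, does $t$ topple when no cell is allowed to topple twice?
\end{itemize}
They are instances of the following dynamics.

\begin{definition}
A \emph{threshold network} is a finite simple graph $G=(V,E)$ with a threshold $\theta(v)\in\Z$ for each vertex and a weight $a(w,v)\in\N$ for each ordered pair of adjacent vertices. It is \emph{quiet} if all thresholds are positive.

For $X\subseteq V$, let $a(X,v)$ be the sum of $a(w,v)$ over the neighbors $w$ of $v$ that lie in $X$. A vertex $v$ is \emph{ready} for $X$ if $v\notin X$ and $a(X,v)\ge\theta(v)$. The set $X$ is \emph{closed} if no vertex is ready for it. The \emph{closure} $\cl(X)$ is obtained from $X$ by adding ready vertices until none is left.
\end{definition}

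Since weights are nonnegative, a closed set containing $X$ contains every vertex added in this process. Hence $\cl(X)$ is the least closed set containing $X$, whatever the order of the additions. Weights may be zero and need not be symmetric, so directed AND and OR gates are allowed. Weights and thresholds are written in unary, and $N$ denotes the size of the network.

\subsection{Our result}\label{ss:result}

\emph{Parallel time} means time on a deterministic CRCW PRAM with polynomially many processors. The class $\LOGCFL$ consists of the problems that reduce in logarithmic space to a context-free language. It is contained in $\NC^2$.

\begin{theorem}\label{th:sand}
The following hold for the sandpile on the $n\times n$ grid.
\begin{enumerate}[(a)]
\item The avalanche problem and the recurrence problem are in $\LOGCFL$. The freezing prediction problem is solvable in parallel time $\O(\log^2n)$.
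\item Given any stable $c$ and any cell $x$, the fixed point and shot vector of $c+\one_x$ are computable in parallel time $\O((1+k)\log n)$, where $k\le d(x)$ is the number of topplings of $x$. If $c$ is drawn from the critical state, the expected parallel time is $\O(\log^2n)$, uniformly in $x$.
\item Given any configuration $c$, its fixed point and shot vector are computable in parallel time $\O((1+\max u_c)\log^2n)$.
\item Given any configurations $c$ and $c'$, one can decide whether $\pi(c)=c'$ in parallel time $\O(\log^2n)$.
\end{enumerate}
\end{theorem}

Part (a) places the three problems in $\NC$, so none of them is $\PP$-complete unless $\PP=\NC$. Part (b) concerns the process for which the model was invented. The algorithm is always exact, and the expectation includes the rare avalanches that sweep the grid many times.

The theorem does not place the unrestricted prediction problem in $\NC$: in the worst case, $k$ and $\max u_c$ are polynomial in $n$.

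The result behind Theorem~\ref{th:sand} uses nothing about sand beyond monotonicity and planarity.

\begin{theorem}\label{th:planar}
Given a threshold network on a planar graph and a set $X_0$ of vertices, $\cl(X_0)$ is computable in parallel time $\O(\log^2N)$.
\end{theorem}

Degrees are unbounded in this statement, and signals may run around cycles.

\begin{corollary}\label{cor:planar}
On planar graphs, the final set of bootstrap percolation with arbitrary thresholds, the $k$-core, and the winning region of a two-player reachability game are computable in $\NC$. Satisfiability of Horn formulas with a planar variable--clause incidence graph is in $\NC$.
\end{corollary}

All four problems are $\PP$-complete without planarity \cite{ghr,gmt}.

The proof studies the vertices that are never reached. When the dynamics starts from one vertex, the reached set is connected. We cut its complement into maximal horizontal segments and show that, after one of them is removed, their adjacency graph is a forest (Subsection~\ref{ss:forest}). A segment is named by its two endpoints, so a machine with logarithmic memory and a stack can guess and check this forest (Subsection~\ref{ss:stack}). Many starting vertices are handled by halving their number repeatedly (Subsection~\ref{ss:seeds}). We then return to sandpiles (Subsections~\ref{ss:waves} and~\ref{ss:general}).

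\subsection{The context}\label{ss:context}

In dimension one, prediction is in $\LOGCFL$ \cite{miltersen}, and fixed points can sometimes be described almost completely, as Perrot and R\'emila did for Kadanoff sandpiles \cite{pr}. Their paper points to the square lattice as the open case. The question is the subject of the survey \cite{survey}, which singles out the avalanche problem as its most basic form, and it is still listed as open in \cite{mr}. The existence of fast algorithms for the recurrence problem is discussed in \cite{montoya}.

Gajardo and Goles \cite{gg} proved that two signals carried by single topplings cannot cross; see \cite{np,clp} for other neighborhoods and weights. This excludes one kind of gadget but gives no algorithm, and Nguyen and Perrot \cite{np} ask how the impossibility of crossing relates to the complexity of prediction. By Theorem~\ref{th:sand}(c), unless $\PP=\NC$, no $\PP$-hardness reduction can use only polylogarithmically many topplings per cell, however it encodes its signals.

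The known $\NC$ algorithms in two dimensions restrict the thresholds. Goles, Montealegre-Barba and Todinca \cite{gmt} treat strict majority bootstrap percolation on graphs of degree at most four, by describing the sets that stay inactive. Goles, Montealegre and Perrot \cite{gmp} view freezing sandpiles as threshold networks. They obtain $\NC$ algorithms for six sets of allowed heights, show that six others are as hard as the general freezing problem, and leave two unclassified. Theorem~\ref{th:sand}(a) covers all of them.

The closest work in method concerns planar monotone circuits. Goldschlager \cite{goldschlager} and Dymond and Cook \cite{dc} evaluate upward layered circuits through intervals of true gates, and we owe to them the idea of a tree-shaped proof made of intervals. General planar monotone circuits are in $\NC$ by Yang \cite{yang} and by Delcher and Kosaraju \cite{dk}. These algorithms take an acyclic circuit as input. An avalanche does not come with one, because the direction in which it crosses each edge is part of what must be predicted. Theorem~\ref{th:planar} removes the assumption of acyclicity. Finally, Lupercio \cite{lupercio} recently used planarity and inactive sets for a different question, the decidability of prediction on infinite periodic piles.

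%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis}\label{s:analysis}

We work on graphs that are drawn in rows.

\begin{definition}
A graph is \emph{layered} if its vertices are partitioned into rows $V_1,\dots,V_m$, each ordered from left to right, in such a way that:
\begin{itemize}
\item two vertices of the same row are adjacent if and only if they are consecutive;
\item every other edge joins two consecutive rows;
\item if $vw$ and $v'w'$ are edges with $v<v'$ in $V_i$ and $w,w'\in V_{i+1}$, then $w\le w'$.
\end{itemize}
An \emph{interval} is a nonempty set of consecutive vertices of one row.
\end{definition}

The rows and their orders are part of the input. Placing the $j$th vertex of $V_i$ at the point $(j,i)$ and drawing edges as segments gives a drawing without crossings. Rectangular grids are layered. Appendix~\ref{a:layered} reduces every planar network to a layered one.

\subsection{The shape of the inactive region}\label{ss:forest}

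Fix a layered graph, a set $B$ of vertices inducing a connected subgraph, and a vertex $s\in B$. A \emph{run} is a maximal interval disjoint from $B$. Let $\Gamma$ be the simple graph whose nodes are the runs, two distinct runs being adjacent when some edge joins them. By maximality, adjacent runs lie in consecutive rows.

Let $\lambda$ be the set of vertices in the row of $s$ that lie to the left of all the vertices of $B$ in that row. It is either empty or a run.

For example, in the grid below $B$ consists of $s$ and the bullets, and the runs are numbered from $1$ to $7$.
$$
\begin{array}{ccccccc}
1&1&1&1&1&1&1\\
2&\bullet&\bullet&s&\bullet&\bullet&3\\
4&\bullet&5&5&5&\bullet&6\\
7&7&7&7&7&7&7
\end{array}
$$
The only cycle of $\Gamma$ is $1,2,4,7,6,3$, and $\lambda$ is run $2$.

\begin{lemma}\label{l:forest}
The runs other than $\lambda$ induce a forest in $\Gamma$.
\end{lemma}

\begin{proof}
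Take a cycle of $\Gamma$. Choose one edge between each pair of successive runs of the cycle. In each of these runs, join the ends of the two chosen edges by the horizontal path between them, which may be a single vertex. This gives a cycle $C$ of the layered graph, disjoint from $B$ and drawn as a simple polygon.

We first find a vertex of $B$ inside $C$. Let $\rho$ be a run of the cycle whose row $V_i$ is highest. Its two neighbors on the cycle are distinct runs of $V_{i-1}$. Write the two chosen edges at $\rho$ as $pp'$ and $qq'$, with $p'<q'$ in $V_{i-1}$ and therefore $p\le q$ in $\rho$. Since $p'$ and $q'$ belong to distinct runs, some $z\in B$ lies strictly between them.

Let $T$ be the open trapezoid with corners $p',q',q,p$, which is a triangle if $p=q$. An edge meeting $T$ lies between $pp'$ and $qq'$, so its upper end is in $\rho$. The only non-horizontal edges of $C$ with an end in $\rho$ are $pp'$ and $qq'$. Hence $C$ does not meet $T$.

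The two edges of $C$ at $p$ cut a small disc around $p$ into two sectors, one inside $C$ and one outside. One sector contains points above row $V_i$, so it is outside. The other is contained in $T$. Thus $T$ is inside $C$. The vertex $z$ is on the boundary of $T$ and not on $C$, so it is inside $C$ too.

Since $B$ is connected and disjoint from $C$, all of $B$ is inside $C$. Let $b$ be the leftmost vertex of $B$ in the row of $s$. The horizontal ray going left from $b$ must meet $C$, so $C$ has a vertex in this row to the left of $b$. That vertex is in $\lambda$. Hence every cycle of $\Gamma$ passes through $\lambda$.\qed
\end{proof}

\subsection{Exploring the inactive region with a stack}\label{ss:stack}

An \emph{auxiliary pushdown automaton} is a nondeterministic Turing machine with a read-only input, a work tape of logarithmic size, and an unbounded stack. We use the following results.
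\begin{enumerate}[(C1)]
\item A language is in $\LOGCFL$ if and only if it is accepted by an auxiliary pushdown automaton in polynomial time \cite{sudborough}.
\item $\LOGCFL$ is closed under complement \cite{bcdrt}.
\item Every language in $\LOGCFL$ is decidable in parallel time $\O(\log N)$ on inputs of size $N$ \cite{ruzzo,sv}.
\end{enumerate}

\begin{proposition}\label{p:one}
Given a quiet threshold network on a layered graph and two vertices $s,t$, deciding whether $t\in\cl(\{s\})$ is in $\LOGCFL$.
\end{proposition}

\begin{proof}
By (C1) and (C2), it suffices to give an auxiliary pushdown automaton, running in polynomial time, that has an accepting computation if and only if $t\notin\cl(\{s\})$.

The machine first guesses a set $\lambda$, which is an interval or empty, and keeps it in memory. It uses a recursive procedure $\Explore(\rho,\rho^-)$, where $\rho$ is an interval and $\rho^-$ is the interval from which the call was made, or is empty. Each call has its own counter and its own two registers $\mathit{up}$ and $\mathit{down}$, initially empty.

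\medskip\noindent
$\Explore(\rho,\rho^-)$. Reject if $s\in\rho$. Otherwise, for each $v\in\rho$ from left to right, do the following.
\begin{enumerate}
\item Set the counter to $0$.
\item Go through the neighbors $w\notin\rho$ of $v$, taking those in each row from left to right. If $w\in\rho^-\cup\lambda\cup\mathit{up}\cup\mathit{down}$, do nothing. Otherwise choose one of two actions:
\begin{itemize}
\item \emph{pay}: add $a(w,v)$ to the counter;
\item \emph{delegate}, allowed only if $w$ is not in the row of $\rho$: guess an interval $\rho'\ni w$, run $\Explore(\rho',\rho)$, and then overwrite $\mathit{up}$ or $\mathit{down}$ with $\rho'$, according to whether it is above or below $\rho$.
\end{itemize}
\item Reject if the counter is at least $\theta(v)$.
\end{enumerate}

The main program runs $\Explore(\lambda,\emptyset)$ if $\lambda\neq\emptyset$. It then guesses an interval $\rho_t\ni t$, runs $\Explore(\rho_t,\emptyset)$, and accepts. It rejects as soon as the total number of calls exceeds $2N^2+2$.

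An interval is stored as its two endpoints, so the variables of one call take $\O(\log N)$ bits. Those of suspended calls are kept on the stack. The bound on the number of calls makes the running time polynomial.

\medskip\noindent
\emph{If the machine accepts, then $t\notin\cl(\{s\})$.}
Fix an accepting computation, and let $U$ be the union of the first arguments of all its calls. Then $t\in U$ and $s\notin U$. Every value taken by $\rho^-$, $\lambda$, $\mathit{up}$ or $\mathit{down}$ is a subset of $U$, and so is every interval to which the machine delegates.

Let $v\in U$, and consider a call that processes $v$. That call pays for every neighbor of $v$ outside $U$. Since weights are nonnegative and the call does not reject,
$$a(V\setminus U,v)<\theta(v).$$
So $V\setminus U$ is closed and contains $s$, and hence contains $\cl(\{s\})$. Note that this argument needs no consistency between the guesses of different calls.

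\medskip\noindent
\emph{If $t\notin\cl(\{s\})$, then the machine can accept.}
Let $B=\cl(\{s\})$. The network is quiet, so each vertex added to the closure has a neighbor already in it. Hence $B$ is connected, and we take the runs, $\Gamma$ and $\lambda$ of Subsection~\ref{ss:forest}.

Let the machine guess this $\lambda$ and the run $\rho_t$ containing $t$. At each choice, let it pay if $w\in B$, and otherwise delegate to the run containing $w$. This is allowed, because a vertex adjacent to a run in the same row belongs to $B$. For each processed vertex $v$ the counter ends at $a(B,v)$, which is less than $\theta(v)$ because $B$ is closed. No run contains $s$. It remains to count the calls.

One call never delegates twice to the same run. Indeed, edges do not cross, so the neighbors $w$ in the row above are met in weakly increasing order. After a delegation to a run $\rho'$ of that row, the register $\mathit{up}$ holds $\rho'$ at least until $w$ has moved past $\rho'$, and $w$ never comes back. The same holds for the row below.

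So, under each of the at most two initial calls, a call is determined by the sequence of first arguments of the nested calls leading to it. This sequence is a walk in $\Gamma$. It never reverses its last step, since vertices of $\rho^-$ are skipped. It avoids $\lambda$ after its first node, since vertices of $\lambda$ are skipped. By Lemma~\ref{l:forest}, the walk with its first node removed is either empty or a path in a forest, and such a path is determined by its two ends. Each initial call therefore accounts for at most $1+N^2$ calls, and the machine accepts.\qed
\end{proof}

By (C3), applied to all vertices $t$ at once, the whole set $\cl(\{s\})$ is computed in parallel time $\O(\log N)$.

\subsection{From one seed to many}\label{ss:seeds}

With many starting vertices the closure need not be connected, and $\Gamma$ can have many independent cycles. We therefore grow one connected set from each of several \emph{seeds}, letting it use and absorb whatever is already known to be active. As in Bor\r{u}vka's spanning tree algorithm, the number of seeds is halved at each round.

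\begin{proposition}\label{p:many}
Given a threshold network on a layered graph and a set $X_0$ of vertices, $\cl(X_0)$ is computable in parallel time $\O(\log^2N)$.
\end{proposition}

\begin{proof}
Let $K=\cl(X_0)$. A \emph{component} of a set of vertices is a connected component of the subgraph it induces. We maintain a set $X$ with $X_0\subseteq X\subseteq K$ and a set of seeds $S\subseteq X$ such that
\begin{equation}\label{eq:inv}
\text{every vertex ready for $X$ is adjacent to a component of $X$ that meets $S$.}
\end{equation}
Initially $X=S=X_0\cup\{v:\theta(v)\le0\}$. A ready vertex then has a positive threshold and so has a neighbor in $X$, which gives \eqref{eq:inv}. When $S$ is empty, \eqref{eq:inv} says that $X$ is closed, so $X=K$ and we stop.

\medskip\noindent
\emph{One round.} Define an auxiliary quiet network on the same graph.
\begin{itemize}
\item If $v\in X$ or $v$ is ready for $X$, then $v$ has threshold $1$ and receives weight $1$ from each neighbor.
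\item Any other vertex $v$ has threshold $\theta(v)-a(X,v)\ge1$. It receives weight $0$ from each neighbor in $X$, and weight $a(w,v)$ from each neighbor $w\notin X$.
\end{itemize}
For each $s\in S$, let $R_s$ be the closure of $\{s\}$ in this network. In the rest of the proof, $a$, $\theta$ and ``ready'' refer to the original network. The auxiliary rule adds a vertex $v$ to a set $R$ exactly when $v$ has a neighbor in $R$ and either $v\in X$ or $a(X\cup R,v)\ge\theta(v)$. It follows that:
\begin{enumerate}[(i)]
\item $R_s$ is connected, contains the component of $s$ in $X$, and is contained in $K$;
\item if $v$ has a neighbor in $R_s$ and $a(X\cup R_s,v)\ge\theta(v)$, then $v\in R_s$.
\end{enumerate}
Put
$$Y=X\cup\bigcup_{s\in S}R_s,\qquad X'=Y\cup\{v: v\text{ is ready for }Y\}.$$
Form $S'$ by keeping one seed from each component of $X'$ that contains at least two seeds, and discarding all other seeds. Then $X\subseteq X'\subseteq K$ and $|S'|\le|S|/2$.

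\medskip\noindent
\emph{The pair $(X',S')$ satisfies \eqref{eq:inv}.}
We claim that a vertex $v$ ready for $Y$ has a neighbor in $R_s$ for at least two seeds $s$.

Suppose there is no such seed. Then $a(X,v)=a(Y,v)$, so $v$ is ready for $X$. By \eqref{eq:inv} and (i) it has a neighbor in some $R_s$, a contradiction. Suppose there is exactly one such seed $s$. Then $a(X\cup R_s,v)=a(Y,v)\ge\theta(v)$, so (ii) gives $v\in R_s\subseteq Y$, again a contradiction. This proves the claim.

Since each $R_s$ is connected and contains $s$, every vertex of $X'\setminus Y$ lies in a component of $X'$ with at least two seeds. Such a component meets $S'$. Now let $v'$ be ready for $X'$. As $v'\notin X'$, it is neither in $Y$ nor ready for $Y$, so
$$a(Y,v')<\theta(v')\le a(X',v').$$
Hence $v'$ has a neighbor in $X'\setminus Y$, which proves \eqref{eq:inv}.

\medskip
There are at most $1+\log_2N$ rounds. In each round, all the sets $R_s$ are computed simultaneously in parallel time $\O(\log N)$ by Proposition~\ref{p:one}. The sums and the connected components take parallel time $\O(\log N)$ as well.\qed
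\end{proof}

Theorem~\ref{th:planar} follows from Proposition~\ref{p:many} and the reduction in Lemma~\ref{l:layered} of Appendix~\ref{a:layered}.

\begin{proof}[of Corollary~\ref{cor:planar}]
Bootstrap percolation is a threshold network with unit weights. The $k$-core is the complement of $\cl(\emptyset)$ for unit weights and $\theta(v)=\deg(v)-k+1$.

In a reachability game, let each position receive weight $1$ from its successors and $0$ from its other neighbors. Give threshold $1$ to the positions of the player who wants to reach the target. Give each position of the opponent its number of successors as threshold. The winning region is the closure of the target.

In a Horn formula, let each clause be the AND of the variables that occur negatively in it. Let each variable be the OR of the clauses in which it occurs positively. The formula is satisfiable if and only if every clause in $\cl(\emptyset)$ has a positive literal.\qed
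\end{proof}

\subsection{Avalanches, one wave at a time}\label{ss:waves}

For a configuration $c$, let $W(c)$ be the closure of $\emptyset$ in the network on $Q$ with unit weights and thresholds $4-c(v)$. A cell is ready for a set $X$ exactly when it is outside $X$ and has at least four grains after each cell of $X$ has toppled once. So the cells of $W(c)$ can be toppled once each, in the order in which they enter the closure, and $W(c)$ is the set of cells that topple in the freezing model. The resulting configuration $\tilde c=c-L\one_{W(c)}$ satisfies
\begin{equation}\label{eq:wave}
\tilde c\le c\ \text{ on }W(c),\qquad \tilde c\le3\ \text{ outside }W(c),\qquad u_{\tilde c}=u_c-\one_{W(c)}.
\end{equation}
The first inequality holds because a cell has at most four neighbors in $W(c)$, and the second because $W(c)$ is closed.

When only one cell is unstable, $W(c)$ is a \emph{wave} in the sense of Ivashkevich, Ktitarev and Priezzhev \cite{ikp}. The next lemma collects known bounds on the number of waves. The second one comes from Dhar's formula \cite{dhar}.

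\begin{lemma}\label{l:count}
Let $c$ be stable, and let $k$ be the number of topplings of $x$ from $c+\one_x$. Then $k\le d(x)$. If $c$ is drawn from the critical state, then $\mathbb E\,k\le2(1+\ln n)$.
\end{lemma}

\begin{proof}
Let $f(i,j)=\min\{i,j,n+1-i,n+1-j,d(x)\}$. This formula gives zero at the cells outside $Q$ that have a neighbor in $Q$. As $f$ is a minimum of affine functions, $Lf\ge0$ on $Q$. Moreover $f$ is maximal at $x$ and smaller at one of the neighbors of $x$, so $(Lf)(x)\ge1$. Thus $c+\one_x-Lf\le3$, and (S1) gives $k\le f(x)=d(x)$.

Let $u$ be the shot vector of $c+\one_x$. In the critical state, $c$ and $c+\one_x-Lu$ have the same law by (S3). Taking expectations gives $L\,\mathbb Eu=\one_x$, so $\mathbb E\,k=L^{-1}(x,x)$. This is at most $2(1+\ln n)$ by Lemma~\ref{l:green} of Appendix~\ref{a:green}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sand}(b)]
Consider a configuration $b$ with $b(x)\le4$ and $b\le3$ elsewhere, such as $c+\one_x$. If $b(x)\le3$, it is stable and we stop. Otherwise $x$ is the only cell whose threshold $4-b(x)$ is not positive. Raising this threshold to $1$ gives a quiet network in which $W(b)$ is the closure of $\{x\}$.

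By Proposition~\ref{p:one}, we compute $W(b)$ and $\tilde b$ in parallel time $\O(\log n)$. By \eqref{eq:wave}, again $\tilde b(x)\le4$ and $\tilde b\le3$ elsewhere, so we can repeat. The cell $x$ topples once in each round, so there are exactly $k$ rounds. The shot vector is the sum of the indicator functions of the waves. Lemma~\ref{l:count} gives the remaining claims.\qed
\end{proof}

\begin{remark}
The same average cost holds without randomness when the pile is fed at one cell, as in the hourglass process of \cite{pr}. Start from any stable $c$ and add $m$ grains at $x$, stabilizing after each one. The total number of waves is the value at $x$ of $L^{-1}(c+m\one_x-c')$, where $c'\ge0$ is the final configuration. By Lemma~\ref{l:green} it is at most $2m(1+\ln n)+3(n+1)^2/8$. For $m\ge n^2$, the $m$ successive avalanches are therefore computed in amortized parallel time $\O(\log^2n)$ each.
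\end{remark}

For the recurrence problem we use Dhar's burning test \cite{dhar} in the following form. The \emph{burning network} of a stable configuration $c$ is the grid $\{0,\dots,n+1\}^2$ with unit weights, threshold $4-c(v)$ at each $v\in Q$, and threshold $1$ on the \emph{frame} formed by the other cells. It is quiet. For a nonempty $F\subseteq Q$, a cell $v\in F$ has $4-\deg_F(v)$ neighbors outside $F$. Therefore
\begin{equation}\label{eq:burn}
F\text{ is forbidden for }c\iff\text{the complement of $F$ is closed in this network.}
\end{equation}

\begin{proof}[of Theorem~\ref{th:sand}(a)]
If $x$ is on the border, there is at most one wave by Lemma~\ref{l:count}. So $t$ topples if and only if $c(x)=3$ and $t\in W(c+\one_x)$. As above, this is an instance of Proposition~\ref{p:one}. In \cite{survey} the cells outside $Q$ are empty cells of $\Z^2$ and do not absorb grains. The answer is the same, since each of them receives at most one grain.

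In the burning network, the closure of the corner $(0,0)$ contains the frame. By (S2) and \eqref{eq:burn}, $c$ fails to be recurrent if and only if some cell $t$ lies outside this closure. The machine of Proposition~\ref{p:one} can start by guessing $t$, and (C2) concludes.

Finally, the freezing problem asks whether $t\in W(c)$, which is decided by Proposition~\ref{p:many}.\qed
\end{proof}

\subsection{Arbitrary configurations}\label{ss:general}

\begin{proof}[of Theorem~\ref{th:sand}(c)]
Replace $c$ by $\tilde c$ until it is stable. Each round takes parallel time $\O(\log^2n)$ by Proposition~\ref{p:many}. We show that each round lowers the maximum of the shot vector.

Write $u=u_c$, $W=W(c)$ and $M=\max u\ge1$, and put
$$f=\min(u,\,M-1+\one_W).$$
At a cell $v$ with $f(v)=u(v)$, the inequality $f\le u$ gives $(c-Lf)(v)\le(c-Lu)(v)\le3$. At any other cell $v$, we have $v\notin W$ and $f(v)=M-1$. Since $f\le M-1+\one_W$ at the four neighbors of $v$ and $W$ is closed,
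$$(c-Lf)(v)\le c(v)+\deg_W(v)\le3.$$
By (S1), $u\le f\le M-1+\one_W$. By \eqref{eq:wave}, this says that $u_{\tilde c}\le M-1$.\qed
\end{proof}

To verify a fixed point we use the following standard consequence of least action. A criterion of the same kind is used by Friedrich and Levine \cite{fl} for growth models.

\begin{lemma}\label{l:check}
Let $c'$ be a stable configuration and $f=L^{-1}(c-c')$. Then $\pi(c)=c'$ if and only if $f$ takes its values in $\N$ and no subset of $\{v:f(v)>0\}$ is forbidden for $c'$.
\end{lemma}

\begin{proof}
Suppose $\pi(c)=c'$, so that $f=u_c$. If $F\subseteq\{f>0\}$ were forbidden, then $f-\one_F$ would be nonnegative. Moreover $c-L(f-\one_F)=c'+L\one_F$ would equal $c'+4-\deg_F\le3$ on $F$, and would be at most $c'$ elsewhere. This contradicts (S1).

Conversely, suppose that $f$ takes its values in $\N$ and $\pi(c)\ne c'$. By (S1), $g=f-u_c$ is nonnegative, and it is not zero. Let $F$ be the set where $g$ is maximal, so that $F\subseteq\{f>0\}$. For $v\in F$, each neighbor outside $F$ contributes at least $1$ to $(Lg)(v)=\sum_{w\sim v}(g(v)-g(w))$. Thus
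$$3\ge\pi(c)(v)=c'(v)+(Lg)(v)\ge c'(v)+4-\deg_F(v),$$
and $F$ is forbidden for $c'$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sand}(d)]
Check that $c'$ is stable. Compute $f$ exactly, which is possible in $\NC^2$ because it is the inversion of an integer matrix \cite{cook}, and check that $f$ takes its values in $\N$.

In the burning network of $c'$, let $X_0$ consist of the frame and the cells where $f=0$. By \eqref{eq:burn}, the set $\{f>0\}$ contains no forbidden set if and only if $\cl(X_0)$ is the whole grid. Proposition~\ref{p:many} decides this, and Lemma~\ref{l:check} concludes.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding discussion}\label{s:conclusion}

A single wave can follow a path of length proportional to $n^2$, and our algorithm never follows it. It only looks for a reason why a given cell is spared. Planarity ensures that such a reason can be arranged as a tree of horizontal segments. Monotonicity ensures that the branches of this tree can be checked independently, since any overlap between them only protects the cells further. Together they turn the planarity of the lattice, previously known as an obstacle to building crossings, into a parallel algorithm.

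The part of the question of Moore and Nilsson that we do not answer concerns the number of waves. When cells topple many times, the natural certificate is an integer-valued function as in (S1). Its level sets constrain one another along their boundaries, and the graph of its constant segments need not be close to a forest. We do not know how to compute $k$ successive waves in time polylogarithmic in $k$ and $n$ with polynomially many processors. Theorem~\ref{th:sand} shows that any obstacle to an $\NC$ algorithm must come from cells that topple more than polylogarithmically often, and that it does not affect the average cost of an avalanche in the critical state.

\begin{thebibliography}{99}

\bibitem{btw} P. Bak, C. Tang, K. Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.} 59, 1987.

\bibitem{bcdrt} A. Borodin, S. A. Cook, P. W. Dymond, W. L. Ruzzo, M. Tompa. Two applications of inductive counting for complementation problems. \emph{SIAM J. Comput.} 18, 1989.

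\bibitem{clp} P. Concha-Vega, A. Loubi\`ere, K. Perrot. Non-uniform and weighted crossing gates in two-dimensional sandpiles. arXiv:2606.26943, 2026.

\bibitem{cook} S. A. Cook. A taxonomy of problems with fast parallel algorithms. \emph{Information and Control} 64, 1985.

\bibitem{dk} A. L. Delcher, S. R. Kosaraju. An NC algorithm for evaluating monotone planar circuits. \emph{SIAM J. Comput.} 24, 1995.

\bibitem{dhar} D. Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64, 1990.

\bibitem{dc} P. W. Dymond, S. A. Cook. Complexity theory of parallel time and hardware. \emph{Information and Computation} 80, 1989.

\bibitem{flp} A. Fey, L. Levine, Y. Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.} 138, 2010.

\bibitem{survey} E. Formenti, K. Perrot. How hard is it to predict sandpiles on lattices? A survey. \emph{Fundamenta Informaticae} 171, 2020. arXiv:1909.12150.

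\bibitem{fl} T. Friedrich, L. Levine. Fast simulation of large-scale growth models. \emph{Random Structures Algorithms} 42, 2013.

\bibitem{gg} A. Gajardo, E. Goles. Crossing information in two-dimensional sandpiles. \emph{Theoret. Comput. Sci.} 369, 2006.

\bibitem{goldschlager} L. M. Goldschlager. A space efficient algorithm for the monotone planar circuit value problem. \emph{Inform. Process. Lett.} 10, 1980.

\bibitem{gmp} E. Goles, P. Montealegre, K. Perrot. Freezing sandpiles and Boolean threshold networks: equivalence and complexity. \emph{Adv. in Appl. Math.} 125, 2021. arXiv:2101.04204.

\bibitem{gmt} E. Goles, P. Montealegre-Barba, I. Todinca. The complexity of the bootstraping percolation and other problems. \emph{Theoret. Comput. Sci.} 504, 2013.

\bibitem{ghr} R. Greenlaw, H. J. Hoover, W. L. Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

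\bibitem{ikp} E. V. Ivashkevich, D. V. Ktitarev, V. B. Priezzhev. Waves of topplings in an Abelian sandpile. \emph{Physica A} 209, 1994.

\bibitem{kfhr} M.-Y. Kao, M. F\"urer, X. He, B. Raghavachari. Optimal parallel algorithms for straight-line grid embeddings of planar graphs. \emph{SIAM J. Discrete Math.} 7, 1994.

\bibitem{lupercio} E. Lupercio. The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288, 2026.

\bibitem{md} S. N. Majumdar, D. Dhar. Equivalence between the Abelian sandpile model and the $q\to0$ limit of the Potts model. \emph{Physica A} 185, 1992.

\bibitem{miltersen} P. B. Miltersen. The computational complexity of one-dimensional sandpiles. \emph{Theory Comput. Syst.} 41, 2007.

\bibitem{mr} P. Montealegre, M. R\'ios-Wilson. The two-dimensional majority rule is P-complete. arXiv:2610.04311, 2026.

\bibitem{montoya} J. A. Montoya. On the complexity of the Abelian sandpile model: communication complexity and statistical mechanics. \emph{Complex Systems} 21(4). doi:10.25088/ComplexSystems.21.4.245.

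\bibitem{mn} C. Moore, M. Nilsson. The computational complexity of sandpiles. \emph{J. Stat. Phys.} 96, 1999.

\bibitem{np} V.-H. Nguyen, K. Perrot. Any shape can ultimately cross information on two-dimensional abelian sandpile models. arXiv:1709.00464, 2017.

\bibitem{pr} K. Perrot, \'E. R\'emila. Emergence of wave patterns on Kadanoff sandpiles. arXiv:1312.4066, 2013.

\bibitem{rr} V. Ramachandran, J. Reif. Planarity testing in parallel. \emph{J. Comput. System Sci.} 49, 1994.

\bibitem{ruzzo} W. L. Ruzzo. Tree-size bounded alternation. \emph{J. Comput. System Sci.} 21, 1980.

\bibitem{sv} L. Stockmeyer, U. Vishkin. Simulation of parallel random access machines by circuits. \emph{SIAM J. Comput.} 13, 1984.

\bibitem{sudborough} I. H. Sudborough. On the tape complexity of deterministic context-free languages. \emph{J. ACM} 25, 1978.

\bibitem{yang} H. Yang. An NC algorithm for the general planar monotone circuit value problem. \emph{Proc. 3rd IEEE Symposium on Parallel and Distributed Processing}, 1991.

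\end{thebibliography}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From planar graphs to layered graphs}\label{a:layered}

This appendix is needed for Theorem~\ref{th:planar} but not for Theorem~\ref{th:sand}. We use the following published fact: a straight-line drawing of a planar graph without crossings, with integer coordinates in $\O(N)$, can be computed in parallel time $\O(\log^2N)$. The embedding is given by \cite{rr} and the coordinates by \cite{kfhr}.

\begin{lemma}\label{l:layered}
From a threshold network on a planar graph $(V,E)$ one can construct, in parallel time $\O(\log^2N)$, a threshold network of polynomial size on a layered graph whose vertex set contains $V$, such that its closure operator $\cl'$ satisfies $\cl'(X)\cap V=\cl(X)$ for all $X\subseteq V$.
\end{lemma}

\begin{proof}
Take a drawing as above. Subdivide each non-horizontal edge at every point of its interior with an integer ordinate. The rows are the sets of vertices with a given ordinate, sorted by abscissa. A horizontal edge of the drawing already joins consecutive vertices of a row. Add the missing edges between consecutive vertices of each row, with weight $0$ in both directions. The resulting graph is layered and has polynomial size. Its construction only requires arithmetic on $\O(\log N)$ bits and sorting.

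Original vertices keep their thresholds. For each original edge $wv$, the vertex $v$ receives weight $a(w,v)$ from its neighbor along that edge, and likewise $w$ receives weight $a(v,w)$. A subdivision vertex has threshold $1$ and receives weight $1$ from each of its two neighbors along its edge.

Let $K=\cl(X)$, and let $K'$ consist of $K$ and the subdivision vertices of all edges with an end in $K$. A vertex $v\in V\setminus K$ receives total weight $a(K,v)<\theta(v)$ from $K'$. A subdivision vertex outside $K'$ receives weight $0$ from $K'$. So $K'$ is closed, and $\cl'(X)\cap V\subseteq K$.

Conversely, whenever an original vertex is in $\cl'(X)$, so are all subdivision vertices of its edges. Hence $\cl'(X)\cap V$ is closed in the original network. It contains $X$, and so it contains $K$.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two bounds on $L^{-1}$}\label{a:green}

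These estimates are classical. We include the proof for completeness.

\begin{lemma}\label{l:green}
The matrix $L$ is invertible, $L^{-1}$ has nonnegative entries, and for every $x\in Q$,
$$L^{-1}(x,x)\le2(1+\ln n),\qquad\sum_{y\in Q}L^{-1}(x,y)\le\frac{(n+1)^2}{8}.$$
\end{lemma}

\begin{proof}
For $1\le p,q\le n$, the functions
$$\varphi_{pq}(i,j)=\frac{2}{n+1}\sin\frac{\pi pi}{n+1}\,\sin\frac{\pi qj}{n+1}$$
form an orthonormal basis of eigenvectors of $L$, with eigenvalues
$$\mu_{pq}=4\sin^2\frac{\pi p}{2(n+1)}+4\sin^2\frac{\pi q}{2(n+1)}\ \ge\ \frac{4(p^2+q^2)}{(n+1)^2}.$$
All eigenvalues lie strictly between $0$ and $8$. Hence $L^{-1}=\frac14\sum_{r\ge0}(I-L/4)^r$, and this matrix has nonnegative entries. Grouping the pairs $(p,q)$ by $r=\max(p,q)$ gives
$$L^{-1}(x,x)=\sum_{p,q}\frac{\varphi_{pq}(x)^2}{\mu_{pq}}\le\sum_{p,q}\frac1{p^2+q^2}\le\sum_{r=1}^n\frac{2r-1}{r^2}\le2(1+\ln n).$$
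Finally, the function $h(i,j)=i(n+1-i)/2$ on $Q$ satisfies $Lh\ge\one_Q$. Therefore $L^{-1}\one_Q\le h\le(n+1)^2/8$.\qed
\end{proof}

\end{document}
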